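\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{longtable}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation and Terminology}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
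\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Kawaguchi-Silverman conjecture for surfaces]
{A short proof of the Kawaguchi-Silverman conjecture for endomorphisms of projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Meng and Zhang that arithmetic degree equals dynamical degree along every Zariski dense orbit of a surjective endomorphism of a projective surface, with no restriction on the singularities.
The proof needs no minimal model program and no classification of surfaces or of their endomorphisms.
The cases of automorphisms and of abelian surfaces are proved along the way.
The tools are the Hodge index theorem, the Riemann-Roch formula, an Euler number count, and a comparison of two quadratic forms on a Mordell-Weil group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

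All varieties in this paper are defined over $\Qbar$.
Consider a projective variety $X$, a surjective endomorphism $f$ of $X$, and an ample divisor $H$ with Weil height $h_H$.
Put $h_H^+:=\max\{1,h_H\}$.
The growth of degrees under iteration is measured by the {\it first dynamical degree}
$$\delta_f:=\lim_{n\to\infty}\big((f^n)^*H\cdot H^{\dim X-1}\big)^{1/n},$$
which is also the spectral radius of $f^*$ on $\N^1(X)$.
The growth of heights along the orbit of $x\in X(\Qbar)$ is measured by the {\it arithmetic degree}
$$\alpha_f(x):=\lim_{n\to\infty}h_H^+(f^n(x))^{1/n}.$$
This limit exists, does not depend on $H$, and satisfies
\begin{equation}\label{eq-upper}
1\le\alpha_f(x)\le\delta_f;
\end{equation}
see \cite[Theorem 3 and Remark 23]{KS16a}, applied to the normalization of $X$.
What remains of the {\it Kawaguchi-Silverman conjecture} \cite{KS16b} for endomorphisms is the following.

\begin{conjecture}[KSC]\label{conj-ksc}
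Let $f$ be a surjective endomorphism of a projective variety $X$.
Then $\alpha_f(x)=\delta_f$ whenever $\{f^n(x)\}_{n\ge0}$ is Zariski dense in $X$.
\end{conjecture}

\begin{remark}\label{rmk-known}
We refer to \cite{Mat23} for a survey.
The known cases which bear on surfaces include the following.
\begin{itemize}
\item[(i)] Automorphisms of smooth surfaces (\cite{Kaw08}, \cite{KS14}).
\item[(ii)] Endomorphisms of abelian varieties (\cite{KS16a}, \cite{Sil17}).
\item[(iii)] Endomorphisms of smooth surfaces (\cite[Theorem 1.3]{MSS18}).
\item[(iv)] Endomorphisms of arbitrary projective surfaces (\cite[Theorem 1.3]{MZ22}).
\item[(v)] Endomorphisms of $\Q$-factorial klt varieties which carry an int-amplified endomorphism (\cite{MZh24}).
\item[(vi)] Endomorphisms whose first dynamical degree exceeds the second (\cite{SXY25}).
\end{itemize}
\end{remark}

Our purpose is to give a simpler proof of (iv), the leading theorem of Meng and Zhang's paper \cite{MZ22}.
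Their results in higher dimension are not treated here.

\begin{theorem}[cf.~{\cite[Theorem 1.3]{MZ22}}]\label{main-thm}
Let $X$ be a projective surface with arbitrary singularities, and let $f:X\to X$ be a surjective morphism.
Then $\alpha_f(x)=\delta_f$ for every $x\in X(\Qbar)$ with Zariski dense orbit.
\end{theorem}

The proof in \cite{MZ22} quotes (i) when $\deg f=1$.
When $\deg f>1$, it starts from Wahl's theorem \cite{Wah90} that the normalization of $X$ is log canonical.
If the canonical divisor is pseudo-effective, it appeals to Nakayama's classification \cite{Nak20} and to (ii).
Otherwise it constructs an equivariant minimal model program and analyses the final Fano contraction.
Among the later results, (v) also rests on the equivariant minimal model program, while (vi) uses (ii) and covers only the surface maps with $\delta_f>\deg f$.

We use none of these theorems.
Apart from \eqref{eq-upper}, we quote only classical facts about surfaces, abelian varieties and heights.

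Assume that $X$ is normal and put $\iota_f:=(\deg f)/\delta_f$, so that $\iota_f\le\delta_f$.
If the inequality is strict, there are nonzero nef classes $L$ and $M$ with $f^*L\equiv\delta_fL$ and $f^*M\equiv\iota_fM$.
One elementary height inequality settles the cases $\iota_f=\delta_f$ and $\iota_f<1$, which include all automorphisms.
In the remaining range we prove a dichotomy.

\begin{theorem}\label{main-dichotomy}
Let $f$ be a surjective endomorphism of a normal projective surface $X$ with $1\le\iota_f<\delta_f$.
Then at least one of the following holds.
\begin{itemize}
\item[(1)] $L$ is proportional to the class of a fibre of a morphism from $X$ onto a curve.
\item[(2)] After replacing $(X,f)$ by an equivariant finite cover, there are an abelian variety $A$, a symmetric ample divisor $\Theta$ on $A$, and a rational map $a:X\dashrightarrow A$ with $M\cdot a^*\Theta>0$.
\end{itemize}
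\end{theorem}

This is weaker than what classification gives (cf.~\cite[Theorem 3.5]{MZ23}), and the simplification has two sources.
First, (2) already implies KSC by a few lines of linear algebra (Proposition \ref{prop-abelian}), so the cover never has to be identified.
Second, in the hardest case (2) only asks for a cover of positive irregularity.
If there were none, the boundary of a certain open surface would have at least three connected components by its Euler number, and at most two by the poles of a $2$-form (Proposition \ref{prop-nonfibred}).

\begin{remark}[{\bf Ideas taken from earlier work}]
The joint use of $L$ and $M$ for heights comes from the automorphism case \cite{Kaw08}, and recursive height inequalities are used in \cite{MW22}.
The positivity of the N\'eron-Tate height also underlies \cite{KS16a} and \cite{Sil17}.
In Proposition \ref{prop-fibred}, the relation $R_f\cdot L=0$ and the base change to a bisection are from \cite[proof of Theorem 5.2]{MZ22}, and a fixed multisection of an elliptic fibration is used in \cite[proof of Theorem 3.5]{MZ23}.
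Passing to covers to obtain a smooth open surface of Euler number zero is a method of Nakayama; see \cite[\S 10]{CMZ20}.
Endomorphisms are lifted to covers in a similar way in \cite{MYY24}, \cite{MZh24} and \cite{MaZ26}.
Lemma \ref{lem-rr} is a version of the rationality theorem for surfaces.
All that we need of these ideas is proved below.
\end{remark}

\section{Preliminaries}

\begin{notation*}
Unless otherwise stated, $X$ is a normal projective surface and $f$ is a surjective endomorphism of $X$.
Such an $f$ is finite.
Topological notions refer to a fixed embedding $\Qbar\subset\C$.
A {\it fibration} is a morphism with connected fibres onto a smooth projective curve.

\begin{longtable}{p{2.3cm} p{9.5cm}}
$d,\ \delta,\ \iota$ & $\deg f$, $\delta_f$ and $\iota_f=d/\delta$\\
$R_f$ & the ramification divisor, so $K_X\sim f^*K_X+R_f$\\
$\sigma:S\to X$ & a resolution which is an isomorphism over $X_{\reg}$\\
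$q(X)$ & the irregularity $h^1(S,\OO_S)$\\
$\N^1(X)$ & numerical classes of $\R$-Cartier divisors\\
$\W(X)$ & numerical classes of Weil $\R$-divisors\\
$e(\,\cdot\,)$ & the topological Euler number
\end{longtable}
\end{notation*}

Weil divisors are intersected in Mumford's sense \cite{Mum61}: $D\cdot D':=\sigma^*D\cdot\sigma^*D'$, where $\sigma^*D$ is the unique lift of $D$ orthogonal to the exceptional curves.
Thus $\N^1(X)\subseteq\W(X)\subseteq\N^1(S)$, and the Hodge index theorem holds on all three spaces.
Two distinct irreducible curves which meet have positive intersection number, and the projection formula holds for finite morphisms.
If a $\Q$-divisor $D$ is numerically trivial, then a multiple of $\sigma^*D$ lies in $\Pic^0(S)$.

\begin{lemma}\label{lem-eigen}
The least modulus of an eigenvalue of $f^*|_{\N^1(X)}$ is $\iota$.
Suppose $\iota<\delta$.
Then we have:
\begin{itemize}
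\item[(1)] There are nef $\R$-Cartier divisors $L$ and $M$ with
$$f^*L\equiv\delta L,\qquad f^*M\equiv\iota M,\qquad L^2=M^2=0<L\cdot M.$$
\item[(2)] On $\W(X)$, the eigenvalues $\delta$ and $\iota$ of $f^*$ are simple, and all the others have modulus $\sqrt d$.
\item[(3)] Every $D\in\W(X)$ satisfies
\begin{align*}
L\cdot f_*D&=\delta\,L\cdot D, & L\cdot f^*D&=\iota\,L\cdot D,\\
M\cdot f_*D&=\iota\,M\cdot D, & M\cdot f^*D&=\delta\,M\cdot D.
\end{align*}
In particular, an irreducible curve is orthogonal to $L$ (resp.~$M$) if and only if its image under $f$ is, and
\begin{equation}\label{eq-ram}
R_f\cdot L=(1-\iota)K_X\cdot L,\qquad R_f\cdot M=(1-\delta)K_X\cdot M.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The map $f^*/\sqrt d$ is an isometry, so the spectrum of $f^*$ is stable under $\lambda\mapsto d/\lambda$.
This gives the first assertion.
Both $f^*$ and its inverse preserve the nef cone.
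By the Perron-Frobenius theorem for cones \cite{Bir67}, each has a nef eigenvector for its spectral radius; these are $L$ and $M$.
They are isotropic because $\iota^2<d<\delta^2$.
By the Hodge index theorem, $L\cdot M>0$ and the $f^*$-invariant subspace $\langle L,M\rangle^{\perp}$ of $\W(X)$ is negative definite.
This proves (1) and (2).
Part (3) is the projection formula.
\end{proof}

\begin{lemma}\label{lem-fibred}
Let $N\in\N^1(X)$ be a nonzero nef class with $N^2=0$.
The following are equivalent.
\begin{itemize}
\item[(a)] Infinitely many irreducible curves are orthogonal to $N$.
\item[(b)] Some nonconstant rational function has polar divisor orthogonal to $N$.
\item[(c)] $N$ is proportional to the class of a fibre of a fibration $\pi:X\to Y$.
\end{itemize}
If they hold and $f^*N\equiv\lambda N$, then $\pi\circ f=g\circ\pi$ for an endomorphism $g$ of $Y$ of degree $\lambda$.
\end{lemma}

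\begin{proof}
Assume (a).
Take a number field $k$ over which $\sigma:S\to X$ and a basis of $\N^1(X)$ are defined.
Summing over Galois conjugates gives infinitely many prime divisors of $X_k$ orthogonal to $N$.
The class group of $X_k$ is a quotient of $\Pic(S_k)$, which is finitely generated by the Mordell-Weil and N\'eron-Severi theorems.
So a nontrivial combination of these divisors is principal, and (b) holds.

Assume (b), and let $P_0$ and $P_\infty$ be the divisors of zeros and poles of the function.
Then $P_\infty^2=P_0\cdot P_\infty\ge0$ and $P_\infty\cdot N=0$.
By the Hodge index theorem, $P_\infty$ is proportional to $N$ and $P_0\cdot P_\infty=0$.
So $P_0$ and $P_\infty$ are disjoint, and the function is a morphism to $\PP^1$.
Its Stein factorization gives (c).
Clearly (c) implies (a).

Finally, if $f^*N\equiv\lambda N$, then $N\cdot f_*F=0$ for every fibre $F$.
So $\pi\circ f$ contracts the fibres and factors as $g\circ\pi$.
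We have $\deg g=\lambda$ since $f^*F\equiv\lambda F$.
\end{proof}

\begin{definition}
We call $N$ {\it fibred} if it satisfies the conditions of Lemma \ref{lem-fibred}.
\end{definition}

\begin{lemma}\label{lem-rr}
Let $N\in\N^1(X)$ be nef with $N^2=0$ and $K_X\cdot N<0$.
Then $N$ is fibred.
\end{lemma}

\begin{proof}
Regard $N$ as a class on $S$, so that $K_S\cdot N<0$.
By Dirichlet's approximation theorem, there are integral divisors $D_i\equiv t_iN+v_i$ on $S$ with $t_i\to+\infty$ and $v_i\to0$.
We may assume $N\cdot v_i\le0$ for all $i$: either pass to a subsequence or, if $N\cdot v_i>0$ for all large $i$, replace $D_i$ by $D_j-D_i$ with $j\gg i$.
For large $i$ we have $h^0(K_S-D_i)=0$, and Riemann-Roch gives
$$h^0(D_i)\ge t_i\big(N\cdot v_i-\tfrac12K_S\cdot N\big)+O(1)\longrightarrow+\infty.$$
The polar divisor $P$ of the quotient of two independent sections satisfies $0\le N\cdot P\le N\cdot D_i=N\cdot v_i\le0$.
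So Lemma \ref{lem-fibred}(b) holds.
\end{proof}

\begin{definition}
An {\it equivariant cover} of $(X,f)$ is a finite surjective morphism $p:X'\to X$ from a normal projective surface, together with a surjective endomorphism $f'$ of $X'$ such that $p\circ f'=f\circ p$.
\end{definition}

\begin{lemma}\label{lem-cover}
An equivariant cover has the same $d$, $\delta$ and $\iota$, and KSC for $f'$ implies KSC for $f$.
This holds even if $X$ is not normal.
If $X$ is normal and $\iota<\delta$, then $p^*L$ and $p^*M$ are the eigenclasses of $f'$, and each is fibred if and only if the corresponding class on $X$ is.
\end{lemma}

\begin{proof}
Compute the dynamical and arithmetic degrees of $f'$ with the ample divisor $p^*H$, and note that a point lying over a point with dense orbit has dense orbit.
For the last assertion, use Lemma \ref{lem-fibred}(a).
\end{proof}

\section{Growth of Heights}

In this section, we give four sufficient conditions for KSC.
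Fix a point $x$ with Zariski dense orbit and write $x_n:=f^n(x)$.
The $x_n$ are distinct and are defined over one number field.
Since $\Sing X$ is finite, we may discard finitely many of them and assume that $x_n\in X_{\reg}$ for all $n$.

We use the standard properties of Weil heights $h_D$ of $\R$-Cartier divisors (cf.~\cite[Part B]{HS00}).
They are linear in $D$ and functorial, up to bounded functions.
The height of an effective divisor is bounded below off its support.
The height of an ample divisor is bounded below and has the Northcott property.
If $a$ is a morphism from an open set $V\subseteq X$ to a projective variety and $h$ is a Weil height on the target, then $h\circ a\le Ch_H^+$ on $V$ for some constant $C$.

\begin{lemma}\label{lem-growth}
Let $\lambda>1$ and let $G$ be an $\R$-Cartier divisor.
Suppose that $h_G(x_n)$ is not bounded above and that $h_{f^*G-\lambda G}(x_n)$ is bounded below.
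Then $\alpha_f(x)\ge\lambda$.
\end{lemma}

\begin{proof}
For a suitable constant $c$, we have $h_G(x_{n+1})-c\ge\lambda(h_G(x_n)-c)$ for all $n$.
The right side is positive for some $n$.
Hence $h_G(x_n)$, and with it $h_H^+(x_n)$, is eventually at least a positive multiple of $\lambda^n$.
\end{proof}

\begin{proposition}\label{prop-easy}
We have $\alpha_f(x)=\delta$ in each of the following cases.
\begin{itemize}
\item[(1)] $\iota=\delta$.
\item[(2)] $\iota<\delta$ and $L$ is fibred.
\item[(3)] $\iota<1$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq-upper}, we may assume $\delta>1$, and it suffices to find a divisor $G$ as in Lemma \ref{lem-growth} for each $\lambda\in(1,\delta)$.

(1) Take $G\equiv\sum_{j\ge1}\lambda^{j-1}(f^*)^{-j}H$.
This series of ample classes converges because $\lambda<\iota$.
Both $G$ and $f^*G-\lambda G\equiv H$ are ample.

(2) Let $\pi:X\to Y$ and $g$ be given by Lemma \ref{lem-fibred}, so $\deg g=\delta$.
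Take $G=\pi^*y$ for a point $y\in Y$.
Both $G$ and $f^*G-\lambda G$ are pullbacks of ample divisors on $Y$, and $\pi(x_n)$ takes infinitely many values.

(3) Take $G=L-M$.
For $1\le\lambda<\delta$, the divisor
$$D:=f^*G-\lambda G\equiv(\delta-\lambda)L+(\lambda-\iota)M$$
is nef and big.
We show that $h_D(x_n)\to+\infty$.
This suffices, since for $\lambda=1$ it gives $h_G(x_{n+1})-h_G(x_n)\to+\infty$.

Write $\sigma^*D\equiv H'+P$ with $H'$ ample and $P$ effective.
The irreducible curves $E_i$ orthogonal to $\sigma^*D$ are components of $P$, and their intersection matrix is negative definite.
So some effective divisor $E$ supported on them has $E\cdot E_i<0$ for all $i$.
For $0<\eta\ll\varepsilon\ll1$, the divisor $\sigma^*D-\varepsilon E-\eta H'$ is nef, as one checks separately on the components of $P$ and on the other curves.
Hence $\sigma^*D-\varepsilon E$ is ample.

Each $\sigma(E_i)$ is a singular point or a curve orthogonal to both $L$ and $M$.
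The finite union of the latter curves is mapped into itself by $f$, so the dense orbit never meets it.
Thus the points $\sigma^{-1}(x_n)$ avoid $E$, and $h_D(x_n)\to+\infty$ by the Northcott property.
\end{proof}

We recall three facts about an abelian variety $A$ over a number field $k$, with a symmetric ample divisor $\Theta$.
A rational map $a:X\dashrightarrow A$ is a morphism on $X_{\reg}$ (Weil), so $a^*\Theta$ is a Weil divisor class on $X$.
The group of points of $A$ over a finitely generated extension of $k$ is finitely generated (\cite[Chapter 6]{Lan83}).
The N\'eron-Tate height $\hat h$ of $\Theta$ is a positive definite quadratic form on $A(k)\otimes\R$ (\cite[Proposition B.5.3]{HS00}).

\begin{proposition}\label{prop-abelian}
Suppose that $\iota<\delta$ and that $M\cdot a^*\Theta>0$ for some rational map $a:X\dashrightarrow A$.
Then $\alpha_f(x)=\delta$.
\end{proposition}

\begin{proof}
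Enlarge $k$ so that $X$, $f$, $x$ and $a$ are defined over it.
Let $\Lambda:=A(k(X))$ be the finitely generated group of rational maps $X\dashrightarrow A$ over $k$.
By the theorem of the cube, $b\mapsto M\cdot b^*\Theta$ is a quadratic form on $\Lambda$.

If $b\in\Lambda$ takes a torsion value at every $x_i$, then $|A(k)_{\mathrm{tors}}|\cdot b$ vanishes on a dense set, so $b$ is torsion.
Since $\Lambda$ has finite rank, the map
$$\Lambda\otimes\Q\longrightarrow(A(k)\otimes\Q)^{s+1},\qquad b\longmapsto(b(x_0),\dots,b(x_s))$$
is therefore injective for some $s$.
It remains injective after tensoring with $\R$.
So the quadratic form $\sum_{i=0}^s\hat h(b(x_i))$ is positive definite on $\Lambda\otimes\R$, and a constant multiple of it dominates $M\cdot b^*\Theta$.
Taking $b=a\circ f^n$ and using Lemma \ref{lem-eigen}(3), we get
$$\delta^n\,M\cdot a^*\Theta=M\cdot(a\circ f^n)^*\Theta\le C\sum_{i=0}^s\hat h(a(x_{n+i}))\le C'\sum_{i=0}^sh_H^+(x_{n+i}),$$
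with $C$ and $C'$ independent of $n$.
Taking $n$-th roots gives $\alpha_f(x)\ge\delta$.
\end{proof}

\section{The Case Where $M$ Is Fibred}

In this section, we produce a second fibration whenever the Albanese map is constant on the fibres of the first.

\begin{proposition}\label{prop-fibred}
Suppose that $\iota<\delta$ and that $M$ is fibred, with fibration $\pi:X\to Y$.
Suppose further that the Albanese map of $S$ contracts the general fibre.
Then $L$ is fibred.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-fibred}, $f$ descends to $g:Y\to Y$ of degree $\iota$.
Let $F$ be a general fibre and $F':=f(F)$.
Since $L\cdot f_*F=\delta\,L\cdot F$, the map $\varphi:=f|_F:F\to F'$ has degree $\delta$.
So $\delta>\iota\ge1$ are integers.
The Albanese map factors through $Y$, hence $\Pic^0(S)$ is pulled back from $\Pic^0(Y)$.
Therefore:
\begin{itemize}
\item[$(*)$] every numerically trivial $\Q$-divisor on $X$ is $\Q$-linearly equivalent to $\pi^*\xi$ for some $\xi\in\Pic^0(Y)\otimes\Q$.
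\end{itemize}

Suppose that $L$ is not fibred.
Then $K_X\cdot L\ge0$ by Lemma \ref{lem-rr}, and so $R_f\cdot L=0$ by \eqref{eq-ram}.
Let $B$ be the sum of the finitely many irreducible curves which dominate $Y$ and are orthogonal to $L$.
Then $f^{-1}(B)=B$, and $B$ contains every component of $R_f$ dominating $Y$.
So $F\setminus B\to F'\setminus B$ is an \'etale cover of degree $\delta>1$ between curves with the same Euler number.
This number must be zero, which leaves two cases.

\medskip
{\bf Case 1. $F$ has genus one and $B=0$.}
Since $\delta$ is a simple integral eigenvalue, we may take $L$ to be Cartier.
By $(*)$, after replacing $L$ by a multiple, $\varphi^*(L|_{F'})\sim\delta L|_F$.
Pushing forward gives $\varphi_*(\delta L|_F)\sim\delta L|_{F'}$.
Put $\ell:=\delta\,L\cdot F>0$.
The set
$$T_F:=\{z\in F\mid \ell\,[z]\sim\delta L|_F\}$$
has $\ell^2$ elements, and $\varphi(T_F)\subseteq T_{F'}$.
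The same condition defines a finite subscheme of the generic fibre, whose closure is a curve $T$ with $f(T)\subseteq T$.
So some irreducible component $C$ of $T$ satisfies $f^n(C)=C$ with $n>0$.
As $C$ dominates $Y$, the degree of $f^n|_C$ is $\deg g^n=\iota^n$.
Hence
$$\delta^n\,L\cdot C=L\cdot(f^n)_*C=\iota^n\,L\cdot C.$$
So $L\cdot C=0$, contradicting $B=0$.

\medskip
{\bf Case 2. $F\cong\PP^1$ and $B\cdot F=2$.}
If $B$ is irreducible, let $Y'$ be its normalization.
Then $f\times f|_B$ makes the normalization of $X\times_YY'$ an equivariant cover of $X$.
It is fibred over $Y'$ with general fibre $\PP^1$, and the preimage of $B$ contains a section.
By Lemma \ref{lem-cover}, all our assumptions hold on this cover.
So we may assume that $B=B_0+B_1$ is a sum of two sections.

Replacing $f$ by $f^2$, we have $f^{-1}(B_i)=B_i$.
Intersecting with $F$ shows that $f^*B_i=\delta B_i$.
Since $\delta$ is a simple eigenvalue and $B_0\cdot F=B_1\cdot F$, we get $B_0\equiv B_1$.
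Write $B_0-B_1\sim_{\Q}\pi^*\xi$ as in $(*)$.
Then $g^*\xi=\delta\xi$, and applying $g_*$ gives $g_*\xi=(\iota/\delta)\xi$.
The endomorphism $g_*$ of the Jacobian of $Y$ satisfies a monic polynomial with integer coefficients, and the rational number $\iota/\delta\in(0,1)$ is not a root of it.
So $\xi=0$ and $B_0\sim_{\Q}B_1$.
By Lemma \ref{lem-fibred}(b), $L$ is fibred, a contradiction.
\end{proof}

\section{The Case Where $M$ Is Not Fibred}

In this section, we find a cover of positive irregularity by counting boundary components in two ways.
We need one fact about singularities: a canonical surface singularity is Du Val, hence a quotient of $\C^2$ by a finite group, and so its local fundamental group is finite (cf.~\cite[\S\S 4.1--4.2]{KM98}).

\begin{proposition}\label{prop-nonfibred}
Suppose that $1\le\iota<\delta$ and that $M$ is not fibred.
Then $q(X')>0$ for some equivariant cover $X'$.
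\end{proposition}

\begin{proof}
Suppose that every equivariant cover, $X$ included, has irregularity zero.
By Lemma \ref{lem-cover}, we are free to replace $X$ by any such cover.
Note that $d=\delta\iota>1$.

Let $Z$ be the union of the finitely many irreducible curves orthogonal to $M$, and put $U:=X_{\reg}\setminus Z$.
Then $f^{-1}(Z)=Z$.
By Lemma \ref{lem-fibred}(b),
\begin{equation}\label{eq-const}
H^0(U,\OO_U)=\Qbar.
\end{equation}
Lemma \ref{lem-rr} gives $K_X\cdot M\ge0$.
So $K_X\cdot M=R_f\cdot M=0$ by \eqref{eq-ram}, and $\Supp R_f\subseteq Z$.
By purity of the branch locus, $f^{-1}(U)\to U$ is \'etale.
In particular $f^{-1}(U)\subseteq U$, and the complement is finite since it lies over $\Sing X$.

\medskip
{\bf Step 1. The canonical bundle $K_U$ is torsion.}
Let $\langle Z\rangle\subseteq\W(X)$ be the span of the components of $Z$.
The class of $K_X$ in $\W(X)/\langle Z\rangle$ is fixed by $f^*$.
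We claim that $1$ is not an eigenvalue of $f^*$ on this quotient.
By Lemma \ref{lem-eigen}(2), we only need to show that $M\in\langle Z\rangle$ when $\iota=1$.
In that case we may take $M$ to be Cartier.
Riemann-Roch gives $h^0(S,t\sigma^*M)\ge\chi(\OO_S)\ge1$ for $t\gg0$.
A member of $|tM|$ is orthogonal to $M$, so it is supported on $Z$.
This proves the claim.

Thus $K_X$ is numerically equivalent to a $\Q$-divisor supported on $Z$.
Since $q(X)=0$, the equivalence is $\Q$-linear.

\medskip
{\bf Step 2. After passing to a cover, $K_U$ is trivial and $e(U)=0$.}
The \'etale fundamental group $\Gamma$ of $U$ is topologically finitely generated.
Let $\Gamma_m$ be the intersection of its finitely many open subgroups of index at most $m$.
The $\Gamma_m$ are open normal subgroups, they form a basis of neighbourhoods of $1$, and every continuous endomorphism of $\Gamma$ maps $\Gamma_m$ into itself.
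Let $U_m\to U$ be the \'etale cover given by $\Gamma_m$, and let $X_m$ be the normalization of $X$ in $U_m$.
Removing finitely many points from a smooth surface does not change its fundamental group, so $f:f^{-1}(U)\to U$ induces an endomorphism of $\Gamma$, up to conjugation.
This preserves $\Gamma_m$.
Hence $f$ lifts to a rational self-map of $U_m$ and, by normalization, to an endomorphism of $X_m$.
So $X_m$ is an equivariant cover.

Let $\Sigma$ be the set of singular points of $X\setminus Z$ with finite local fundamental group.
Choose $m$ so large that $K_{U_m}$ is trivial and that $\Gamma_m$ meets trivially the images in $\Gamma$ of these finitely many finite groups.
Replace $X$ by $X_m$.
The new $U$ is $U_m$ with finitely many points added, so $K_U$ is trivial and the new $\Gamma$ is $\Gamma_m$.
Off $Z$, the cover is \'etale on punctured neighbourhoods, so each point $s$ of the new $\Sigma$ lies over the old $\Sigma$.
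Hence the local fundamental group at $s$ has trivial image in the new $\Gamma$.

It follows that $f^{-1}(U)\to U$ is a trivial cover over a punctured neighbourhood of $s$.
By normality, $f^{-1}(s)$ consists of $d$ points whose analytic germs are isomorphic to that of $s$.
They all belong to $\Sigma$.
So $d\,|\Sigma|\le|\Sigma|$, that is,
\begin{equation}\label{eq-sigma}
\Sigma=\emptyset.
\end{equation}
If $z\in U$, then a punctured neighbourhood of $f(z)$ has a simply connected finite cover, so $f(z)$ is a smooth point by \eqref{eq-sigma}.
Thus $f:U\to U$ is a finite \'etale cover of degree $d>1$, and $e(U)=0$.

\medskip
{\bf Step 3. The curve $\Delta:=S\setminus U$ has at least three connected components.}
Let $\Delta$ have $r$ irreducible components and $c$ connected components, so that $e(\Delta)\le r+c$.
Since $q(X)=0$, a numerical relation among the irreducible components would give a nonconstant unit on $U$.
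So by \eqref{eq-const} they are linearly independent in $\N^1(S)$.
They all lie in the hyperplane orthogonal to $\sigma^*M$, hence $r\le b_2(S)-1$.
As $b_1(S)=b_3(S)=0$, we obtain
$$0=e(U)=e(S)-e(\Delta)\ge2+b_2(S)-r-c\ge3-c.$$

\medskip
{\bf Step 4. The curve $\Delta$ has at most two connected components.}
Let $\omega$ be a nowhere vanishing regular $2$-form on $U$.
By \eqref{eq-const}, every regular $2$-form on $U$ is a constant multiple of $\omega$.

First, the polar divisor $P$ of $\omega$ on $S$ is connected or empty.
Indeed, suppose $P=P_1+P_2$ with $P_1$ and $P_2$ nonzero and disjoint.
Consider the exact sequence
$$0\to\OO_S(K_S)\to\OO_S(K_S+P_1)\oplus\OO_S(K_S+P_2)\to\OO_S(K_S+P)\to0.$$
Since $h^1(S,K_S)=q(X)=0$, we can write $\omega=\omega_1+\omega_2$, where $\omega_i$ has poles only along $P_i$.
Each $\omega_i$ is a multiple of $\omega$ which lacks some pole of $\omega$.
So $\omega_1=\omega_2=0$, which is absurd.

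It remains to show that at most one connected component $\Delta'$ of $\Delta$ is disjoint from $P$.
Suppose that such a $\Delta'$ is contracted by $\sigma$.
Its image is a singular point outside $Z$, near which $\omega$ generates $\OO_X(K_X)$.
As $\omega$ is regular along $\Delta'$, the singularity is canonical, contradicting \eqref{eq-sigma}.

So $\sigma(\Delta')$ contains an irreducible component $C$ of $Z$, and $\ord_C\omega\ge0$.
Since $f^{-1}(Z)=Z$, we have $(f^n)^*C=\nu C$ for some positive integers $n$ and $\nu$.
The form $(f^n)^*\omega$ is a nonzero multiple of $\omega$, so the ramification formula along $C$ reads
$$\ord_C\omega+1=\nu\,(\ord_C\omega+1).$$
Hence $\nu=1$.
By Lemma \ref{lem-eigen}(2), this forces $\iota=1$ and makes $C$ proportional to $M$.
By the linear independence in Step 3, there is at most one such curve $C$, and so at most one $\Delta'$.

Steps 3 and 4 contradict each other, and the proposition follows.
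\end{proof}

\section{The Dichotomy and KSC: Proofs of Theorems \ref{main-dichotomy} and \ref{main-thm}}

\begin{proof}[Proof of Theorem \ref{main-dichotomy}]
Let $a:X\dashrightarrow A$ be induced by the Albanese map of $S$, and let $\Theta$ be a symmetric very ample divisor on $A$.

Suppose that $M$ is fibred, with general fibre $F$.
If $a$ contracts $F$, then (1) holds by Proposition \ref{prop-fibred}.
Otherwise $F\cdot a^*\Theta>0$, and (2) holds.

Suppose that $M$ is not fibred.
By Proposition \ref{prop-nonfibred} and Lemma \ref{lem-cover}, after passing to an equivariant cover, $a$ is nonconstant and $M$ is still not fibred.
The quotient of two suitable sections of $\Theta$ pulls back to a nonconstant rational function, whose polar divisor is bounded by a member of $|a^*\Theta|$.
So $M\cdot a^*\Theta>0$ by Lemma \ref{lem-fibred}(b), and (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
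The normalization is an equivariant cover, so by Lemma \ref{lem-cover} we may assume that $X$ is normal.
If $\iota=\delta$ or $\iota<1$, apply Proposition \ref{prop-easy}.
Otherwise Theorem \ref{main-dichotomy} applies.
Its first alternative is covered by Proposition \ref{prop-easy}(2), and its second by Proposition \ref{prop-abelian} and Lemma \ref{lem-cover}.
\end{proof}

\end{document}
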